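\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage{hyperref}

\DeclareMathOperator{\aff}{aff}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cR}{\mathbb R}
\newcommand{\cZ}{\mathbb Z}
\newcommand{\zC}{\mathcal C}
\newcommand{\zF}{\mathcal F}
\newcommand{\zJ}{\mathcal J}
\newcommand{\zK}{\mathcal K}
\newcommand{\zL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{custom}[theorem]{}

\title{Ideal clutters, uncrossable cuts, and Seymour's GCD conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a graph, $\zF$ an uncrossable family of vertex sets, and $Q$ the polyhedron of all $x\geq 0$ such that $x(\delta(U))\geq 1$ for every $U\in\zF$. When $Q$ is integral, the minimal cuts of $\zF$ and the minimal edge sets meeting them form a blocking pair of ideal clutters. We prove Seymour's GCD conjecture, and hence his dyadic conjecture, for both clutters of every such pair. The core result is that, in any bounded integral face of $Q$, twice every integral vector parallel to the face is an integer combination of differences of vertices. For the clutter of cuts, we also show that half-integral optimal packings exist and that the Conforti--Cornu\'ejols conjecture holds. The proof of the core result builds on the analysis of facets and ridges that Abdi and Silina used for the matching lattice. The conjectures remain open for arbitrary ideal clutters.
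\end{abstract}

\section{Introduction}\label{sec:intro}

When a covering problem has integral optimal solutions for all weights, it is natural to ask which denominators its dual needs. A \emph{clutter} $\zC$ is a family of pairwise incomparable subsets of a finite set $E$. A \emph{cover} is a set that meets every member, and the minimal covers form the \emph{blocker} of $\zC$. For $w\in\cZ^E_{\geq0}$, write $\tau(w)$ for the minimum weight of a cover. Write $\nu(w)$ for the maximum number of members, repetition allowed, that use each element $e$ at most $w_e$ times. The clutter is \emph{ideal} if the polyhedron $\{x\geq 0: x(C)\geq 1,\ \forall C\in\zC\}$ is integral, where $x(C):=\sum_{e\in C}x_e$. By a theorem of Lehman, a clutter is ideal if and only if its blocker is (see~\cite{Cornuejols01}).

For an ideal clutter and fixed $w$, the integers $k\geq1$ with $\nu(kw)=k\tau(w)$ form a nonempty set that is closed under addition. In the 1970s, Seymour made two conjectures about this set (\cite{Seymour79}, see \cite{Schrijver03}, \S79.3e). The \emph{dyadic conjecture} says that it contains a power of $2$. The \emph{GCD conjecture} says that its greatest common divisor is $1$ or $2$. Equivalently, the set contains every sufficiently large even number, so the second conjecture implies the first. Seymour also asked whether $k=4$ always works. A related conjecture of Conforti and Cornu\'ejols (see~\cite{Cornuejols01}) says that if a clutter satisfies $\nu(w)=\tau(w)$ for all $w\in\{0,1,\infty\}^E$, then it does so for all $w\in\cZ^E_{\geq0}$.

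Progress on Seymour's conjectures has come one class at a time; see~\cite{AGT26} for a recent account. One may take $k=1$ for dicuts~\cite{LY78}, and $k=2$ for $T$-cuts~\cite{Lovasz75,Seymour81} and for ideal clutters of odd circuits~\cite{GG02}. The dyadic conjecture was proved for $T$-joins by Abdi, Cornu\'ejols, and Palion~\cite{ACP22}, for dijoins by Guenin and Hwang~\cite{GH25}, and for $\tau(w)=2$ by Abdi, Cornu\'ejols, Guenin, and Tun\c{c}el~\cite{ACGT22}. Stronger lattice results are known for dijoins of unweighted digraphs~\cite{ACLS,LS26}.

The model for the GCD conjecture is Lov\'asz's theorem that the matching lattice contains twice every integral vector in its linear hull~\cite{Lovasz87}. Abdi and Silina~\cite{AS25} recently found a polyhedral proof. They compare the lattice of the perfect matching polytope with that of a facet, descend through faces of codimension two, and meet the Petersen graph where the descent stops. We use this idea to treat all ideal clutters that come from cuts that can be uncrossed.

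\subsection{The Main Theorem and the Lattice Theorem}

Graphs may have parallel edges but no loops. For $U\subseteq V$, we write $\bar U:=V\setminus U$, and $\delta(U)$ for the set of edges with exactly one end in $U$. For disjoint $X,Y\subseteq V$, we write $E(X,Y)$ for the set of edges between them.

\paragraph{Uncrossable pairs.}
Two sets $U,W\subseteq V$ \emph{cross} if $U\cap W$, $U\setminus W$, $W\setminus U$ and $\bar U\cap\bar W$ are all nonempty. Let $\zF$ be a family of nonempty proper subsets of $V$ that is closed under complementation. We call $(G,\zF)$ an \emph{uncrossable pair} if, whenever $U,W\in\zF$ cross,
$$U\cap W,\ U\cup W\in\zF\qquad\text{or}\qquad U\setminus W,\ W\setminus U\in\zF.$$
Once complements are added, this covers all crossing families, and all uncrossable families in the sense of Williamson, Goemans, Mihail, and Vazirani~\cite{WGMV95}. An \emph{$\zF$-cut} is a set $\delta(U)$ with $U\in\zF$, and an \emph{$\zF$-join} is an edge set meeting every $\zF$-cut. Let
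$$Q(G,\zF):=\left\{x\in\cR^E_{\geq0}: x(\delta(U))\geq1,\ \forall U\in\zF\right\}.$$
The pair is \emph{ideal} if $\zF\neq\emptyset$ and $Q(G,\zF)$ is nonempty and integral. In that case, the minimal $\zF$-cuts and the minimal $\zF$-joins are ideal clutters, each the blocker of the other.

The $T$-cuts of a graph give an ideal uncrossable pair~\cite{EJ73}, and so do the dicuts of a weakly connected digraph~\cite{LY78}. Steiner tree, Steiner forest and edge cover problems give further examples on those graphs where their cut relaxations are integral. A simple list of all examples is unlikely to exist, since testing idealness is co-NP-complete already when $\zF$ consists of the singletons and their complements~\cite{DFZ08}.

\medskip
Our Main Theorem is the GCD conjecture for the joins of an arbitrary ideal uncrossable pair.

\begin{theorem}\label{main}
Let $(G,\zF)$ be an ideal uncrossable pair, let $w\in\cZ^E_{\geq0}$, and let $\tau$ be the minimum weight of an $\zF$-cut. Then for every sufficiently large even integer $k$, there exist $k\tau$ $\zF$-joins, repetition allowed, that use each edge $e$ at most $kw_e$ times.
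\end{theorem}

The dyadic theorems of \cite{ACP22} and \cite{GH25} are special cases. Odd $k$ must be excluded, as the $T$-joins of the Petersen graph with $T=V$ and $w=\1$ show.

\paragraph{The Cut Packing Theorem.}
For the other clutter of the pair we can say more. Given $c\in\cZ^E_{\geq0}$, a \emph{$c$-packing of cuts} is a vector $y\in\cR^{\zF}_{\geq0}$ with $\sum_U y_U\1_{\delta(U)}\leq c$. It is \emph{optimal} if its \emph{value} $\sum_Uy_U$ is maximum.

\begin{theorem}\label{cuts}
Let $(G,\zF)$ be an ideal uncrossable pair.
\begin{enumerate}[(1)]
\item For every $c\in\cZ^E_{\geq0}$, there is a half-integral optimal $c$-packing of cuts.
\item If there is an integral optimal $c$-packing of cuts for every $c\in\{0,1\}^E$, then there is one for every $c\in\cZ^E_{\geq0}$.
\end{enumerate}
\end{theorem}

Part (1) gives both of Seymour's conjectures for these clutters, and answers his question about $k=4$ for them. The hypothesis of the Conforti--Cornu\'ejols conjecture implies idealness, by another theorem of Lehman (see~\cite{Cornuejols01}). Hence part (2) proves that conjecture for the cuts of every uncrossable pair.

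\paragraph{The Lattice Theorem.}
For a polytope $F\subseteq\cR^E$ with integral vertices, let $\bar L(F)$ be the lattice of all integral vectors parallel to $\aff(F)$. Let $L(F)\subseteq\bar L(F)$ be the lattice generated by the differences of the vertices of $F$. By an \emph{integral face} of $Q(G,\zF)$ we mean a nonempty bounded face whose vertices are integral. The Main Theorem rests on the following result, in which the rest of the polyhedron need not be integral.

\begin{theorem}\label{lattice}
Let $(G,\zF)$ be an uncrossable pair, and $F$ an integral face of $Q(G,\zF)$. Then $2\bar L(F)\subseteq L(F)$.
\end{theorem}

We do not settle Seymour's conjectures for all ideal clutters. In fact, Theorem~\ref{lattice} is false for integral faces of general set covering polyhedra, as we show in~\ref{example}.

\subsection{Polyhedral theory and the covering polyhedron}

\paragraph{Facets and ridges.}
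Let $F$ be a polytope of dimension $d$. A \emph{facet} is a face of dimension $d-1$, and a \emph{ridge} is a face of dimension $d-2$. Each ridge lies in exactly two facets, which are said to be \emph{adjacent}. A polytope in $\cR^E_{\geq0}$ has \emph{full support} if it lies in none of the hyperplanes $\{x:x_e=0\}$.

\paragraph{Heights.}
Suppose $F$ has integral vertices, and put $Z(F):=\aff(F)\cap\cZ^E$. The \emph{height function} $h_H$ of a facet $H$ is the unique affine function on $\aff(F)$ that vanishes on $H$, is non-negative on $F$, and maps $Z(F)$ onto $\cZ$. If an inequality with integral data exposes $H$, then its slack is a positive integer multiple of $h_H$.

\paragraph{Tight sets.}
For $U\in\zF$, let $s_U(x):=x(\delta(U))-1$. Let $F$ be an integral face of $Q(G,\zF)$. No vertex of $Q(G,\zF)$ has an entry greater than $1$, so $F$ is a $0,1$ polytope and its integral points are its vertices. We say that $U$ \emph{exposes} the face $\{x\in F:s_U(x)=0\}$, and that $U$ is \emph{tight} for $F$ if this face is $F$ itself. The set $U$ is \emph{trivial} if $|U|=1$ or $|\bar U|=1$.

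\subsection{Proof ingredients: simplices, divisibility, and parity}

The proof of the Lattice Theorem has three ingredients.

\paragraph{The Simplex Lemma.}
The first plays the role of the Petersen Graph Lemma of~\cite{AS25}, which counts the ridges of the perfect matching polytope of a brick when all of them are exposed by non-negativity inequalities. We replace the count by a connectivity argument that involves no graph $G$.

\begin{LE}\label{simplex}
Let $F$ be a $0,1$ polytope of dimension at least $2$. Suppose that every facet of $F$ has full support, and that no ridge does. Then $F$ is a simplex, and $2\bar L(F)\subseteq L(F)$.
\end{LE}

\paragraph{The Divisibility Theorem.}
The second says that the slack of a cut inequality is at most twice the height above the facet it exposes.

\begin{theorem}\label{divisibility}
Let $(G,\zF)$ be an uncrossable pair, and $F$ an integral face of $Q(G,\zF)$. Suppose $W\in\zF$ exposes a facet $H$ of $F$, and $H$ has full support. Then $s_W=h_H$ or $s_W=2h_H$ on $\aff(F)$.
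\end{theorem}

\paragraph{The Parity Lemma.}
The third is derived from Lov\'asz's description of the matching lattice. Here a \emph{$T$-join} is any edge set whose set of odd-degree vertices is $T$.

\begin{LE}\label{parity}
Let $G=(V,E)$ be a graph and $S\subseteq T\subseteq V$. Let $P$ be the convex hull of the $T$-joins that have degree one at every vertex of $S$. If $P\neq\emptyset$, then $2\bar L(P)\subseteq L(P)$.
\end{LE}

\paragraph{Proof outline.}
Consider a smallest counterexample $F$ to the Lattice Theorem. Composition along tight cuts shows that all its tight sets are trivial. Because the theorem holds for the facets of $F$, there is an integer $q\geq2$ for which all the congruences $h_H\equiv0\pmod q$ are equivalent, and every vertex satisfies them. The cut exposing one facet therefore has slack divisible by $q$ at all integral points in the affine hull of an adjacent facet. Apart from one exceptional case, the Divisibility Theorem then shows that no ridge has full support, and the Simplex Lemma applies. In the exceptional case $q=2$, and the vertices of $F$ are described by degree equations and one parity condition, whatever $\zF$ may be. The Parity Lemma then applies.

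\paragraph{Paper outline.}
We prove the Simplex Lemma in \S\ref{sec:simplex}. The facts we need about tight sets are collected in \S\ref{sec:ingredients} and used in \S\ref{sec:divisibility} to prove the Divisibility Theorem. The Parity Lemma is proved in \S\ref{sec:parity}, the Lattice Theorem and the Main Theorem in \S\ref{sec:main}, and the Cut Packing Theorem in \S\ref{sec:cuts}.

\section{Proof of the Simplex Lemma}\label{sec:simplex}

For each facet $H$, let $\mu_H$ be the positive multiple of $h_H$ whose maximum over $F$ is $1$.

Let $H,H'$ be adjacent facets, and choose a coordinate $e$ that vanishes on the ridge $H\cap H'$. The affine functions on $\aff(F)$ that vanish on this ridge are spanned by $\mu_H$ and $\mu_{H'}$, so $x_e=a\mu_H+b\mu_{H'}$ for some $a,b\in\cR$. As $H'$ has full support, it has a vertex $z$ with $z_e=1$. Then $a\mu_H(z)=1$, so $a>0$, and likewise $b>0$. Now $a\mu_H\leq x_e\leq1$ on $F$, with equality at $z$, so $a=1$. Likewise $b=1$. Thus, for any two adjacent facets $H,H'$, there is a coordinate $e$ such that
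\begin{equation}\label{eq:ridge}
\mu_H+\mu_{H'}=x_e\quad\text{on }\aff(F).
\end{equation}

Let $\Gamma$ be the adjacency graph of the facets. It is the graph of the polar polytope, so it is connected. Fix a vertex $z$ of $F$, and let $N(z)$ be the set of facets that do not contain $z$. Then $N(z)$ induces a connected subgraph of $\Gamma$, by the argument familiar from Balinski's theorem. Indeed, $N(z)$ is the set of vertices of the polar that lie off one of its facets. From each of them, a path of increasing distance from that facet leads to the face at maximum distance, and the graph of that face is connected.

Both $N(z)$ and its complement are nonempty, so some $H\in N(z)$ is adjacent to a facet containing $z$. As $z$ is a $0,1$ vector, \eqref{eq:ridge} gives $\mu_H(z)=1$. By \eqref{eq:ridge} again, every facet adjacent to $H$ contains $z$. Hence $N(z)=\{H\}$.

A vertex is determined by the facets containing it, and every facet misses some vertex. So each facet $H$ misses exactly one vertex $z^H$, and $\mu_H(z^H)=1$. It follows that $F$ is a simplex with barycentric coordinates $\mu_H$.

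A simplex of dimension at least $2$ has at least three facets, and any two are adjacent. For distinct facets $H,H',H''$, the function
$$2\mu_H=(\mu_H+\mu_{H'})+(\mu_H+\mu_{H''})-(\mu_{H'}+\mu_{H''})$$
is integral on $Z(F)$, by \eqref{eq:ridge}. Therefore, for $x,x'\in Z(F)$, the vector $2(x-x')=\sum_H\bigl(2\mu_H(x)-2\mu_H(x')\bigr)z^H$ is an integer combination of vertices with coefficients summing to zero. Hence it lies in $L(F)$.\qed

\section{Ingredients for the Divisibility Theorem}\label{sec:ingredients}

Throughout this section, $(G,\zF)$ is an uncrossable pair, $Q:=Q(G,\zF)$, and $F$ is an integral face of $Q$ with full support.

In \ref{uncrossing}--\ref{oneside}, we also fix a tight set $U\in\zF$. Let $G_1$ and $G_2$ be obtained from $G$ by shrinking $\bar U$ and $U$, respectively, to a single vertex. Their edge sets $E_1,E_2$ satisfy $E_1\cup E_2=E$ and $E_1\cap E_2=\delta(U)$. Let $\zF_i$ consist of the members of $\zF$ that do not split the set shrunk in $G_i$. Then $(G_i,\zF_i)$ is an uncrossable pair. Put $Q_i:=Q(G_i,\zF_i)$, and let $F_i\subseteq Q_i$ be the projection of $F$ onto $\cR^{E_i}$.

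\begin{custom}\label{uncrossing}
{\bf Uncrossing.} Suppose $W\in\zF$ crosses $U$. After replacing $W$ by $\bar W$ if necessary, both $I:=U\cap W$ and $J:=\bar U\cap\bar W$ belong to $\zF$. Note that $\delta(I)$ is an $\zF_1$-cut and $\delta(J)$ is an $\zF_2$-cut. Counting edges gives, for all $x\in\cR^E$,
\begin{equation}\label{eq:uncross}
s_U(x)+s_W(x)=s_I(x)+s_J(x)+2x\bigl(E(U\setminus W,W\setminus U)\bigr).
\end{equation}
\end{custom}

\begin{custom}\label{composition}
{\bf Composition along a tight cut.} If $p\in\cR^{E_1}$ and $r\in\cR^{E_2}$ agree on $\delta(U)$, let $p\odot r\in\cR^E$ be their common extension, as in the tight cut composition of matching theory (see~\cite{AS25}).
\begin{enumerate}[(1)]
\item If $p\in Q_1$ and $r\in Q_2$ agree on $\delta(U)$, and $p(\delta(U))=1$, then $p\odot r\in Q$.
\item If $p\in F_1$ and $r\in F_2$ agree on $\delta(U)$, then $p\odot r\in F$.
\end{enumerate}
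For (1), let $W\in\zF$. If $W$ does not cross $U$, then $\delta(W)$ is an $\zF_1$-cut or an $\zF_2$-cut, so its inequality holds. Otherwise its inequality follows from \eqref{eq:uncross}.

For (2), write $p=x|_{E_1}$ and $r=x'|_{E_2}$ with $x,x'\in F$. By (1), both $p\odot r$ and $x'|_{E_1}\odot x|_{E_2}$ lie in $Q$. Their sum is $x+x'$, so both lie in the face $F$.
\end{custom}

\begin{custom}\label{projection}
{\bf The projections are integral faces.} For each $e\in\delta(U)$, choose a vertex $z^e$ of $F$ with $z^e_e=1$. As $U$ is tight, $z^e$ vanishes on the rest of $\delta(U)$. For $p\in\cR^{E_1}$, define
$$\hat p:=p\odot\sum_{e\in\delta(U)}p_e\,z^e|_{E_2}.$$
The map $p\mapsto\hat p$ is linear and preserves integrality. It sends $F_1$ into $F$, by \ref{composition}(2). Hence it sends $Z(F_1)$ into $Z(F)$.

Suppose that $p,p'\in Q_1$ have their midpoint in $F_1$. Then $p(\delta(U))=p'(\delta(U))=1$, so $\hat p,\hat p'\in Q$ by \ref{composition}(1). Their midpoint lies in $F$, so both lie in $F$, and $p,p'\in F_1$. Thus the polytope $F_1$ is a face of $Q_1$. Its vertices are the projections of the vertices of $F$, so it is an integral face. The same holds for $F_2$.
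\end{custom}

\begin{custom}\label{lattices}
{\bf Composing lattices.} We claim that if $2\bar L(F_i)\subseteq L(F_i)$ for $i=1,2$, then $2\bar L(F)\subseteq L(F)$.

Let $d\in\bar L(F)$. Since $L(F)$ projects onto $L(F_1)$, some $\ell\in L(F)$ agrees with $2d$ on $E_1$. The vector $2d-\ell$ vanishes on $E_1$, and its restriction to $E_2$ lies in $L(F_2)$. Write this restriction as $\sum_ja_jr^j$, with integers $a_j$ and vertices $r^j$ of $F_2$.

Each $r^j$ uses exactly one edge $e(j)$ of $\delta(U)$. As $2d-\ell$ vanishes on $\delta(U)$, we have $\sum_{j:e(j)=e}a_j=0$ for each $e\in\delta(U)$. Therefore
$$2d-\ell=\sum_ja_j\bigl(z^{e(j)}|_{E_1}\odot r^j\bigr).$$
The vectors in parentheses are vertices of $F$ by \ref{composition}(2), and $\sum_ja_j=0$. So $2d\in L(F)$.
\end{custom}

\begin{custom}\label{oneside}
{\bf Moving a facet to one side.} Suppose $W\in\zF$ exposes a facet $H$ of $F$ with full support. We claim that $s_W=s_{W'}$ on $\aff(F)$ for some $W'\in\zF$ contained in $U$ or in $\bar U$. The argument is that of the cut and face triples in~\cite{AS25}.

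If $W$ does not cross $U$, we may take $W'=W$ or $W'=\bar W$. Otherwise, let $I,J$ be as in \ref{uncrossing}. The left side of \eqref{eq:uncross} vanishes on $H$, hence so does each term on the right. As $H$ has full support, $E(U\setminus W,W\setminus U)=\emptyset$. Thus $s_W=s_I+s_J$ on $\aff(F)$, where $s_I$ and $s_J$ are non-negative multiples of $h_H$. It suffices to show that one of the two multiples is zero.

Suppose not. Take a vertex $z$ of $F$ outside $H$, let $e$ be its edge in $\delta(U)$, and take a vertex $z'$ of $H$ with $z'_e=1$. Then $z'':=z|_{E_1}\odot z'|_{E_2}$ lies in $F$. We have $s_I(z'')=s_I(z)>0$, so $z''\notin H$. We also have $s_J(z'')=s_J(z')=0$, so $z''\in H$. This is a contradiction.
\end{custom}

\begin{custom}\label{trivial}
{\bf Faces whose tight sets are trivial.} Suppose now that every tight set for $F$ is trivial. Let $S$ be the set of vertices $v$ such that $\{v\}$ belongs to $\zF$ and is tight. As $F$ has full support,
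$$\aff(F)=\{x\in\cR^E: x(\delta(v))=1,\ \forall v\in S\}.$$
Every edge has an end in $S$, for otherwise we could increase its coordinate indefinitely within $F$. Hence $R:=\aff(F)\cap\cR^E_{\geq0}$ is a polytope contained in $[0,1]^E$. Its equations form a $0,1$ matrix with at most two ones per column. So the vertices of $R$ are half-integral, by the standard half-integrality of fractional matchings (see \cite{Schrijver03}, Chapter~30).
\end{custom}

\section{Proof of the Divisibility Theorem}\label{sec:divisibility}

We use induction on $|V|$. Note that $F$ has full support, because $H$ does. Suppose for a contradiction that $s_W=gh_H$ for an integer $g\geq3$. Then $s_W$ takes values in $g\cZ$ on $Z(F)$.

\paragraph{A non-trivial tight set.} Suppose $U$ is a non-trivial tight set for $F$. By \ref{oneside}, and the symmetry between $U$ and $\bar U$, we may assume that $W\subseteq U$. Then $s_W$ depends only on the coordinates in $E_1$.

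By \ref{projection}, $F_1$ is an integral face of $Q_1$. Let $H_1$ be the face of $F_1$ exposed by $W$. Then $H$ is the preimage of $H_1$ in $F$, so $H_1$ is a proper face with full support. It is a facet, because the preimage of a face strictly between $H_1$ and $F_1$ would be a face strictly between $H$ and $F$.

As $G_1$ has fewer vertices than $G$, the induction hypothesis gives $p\in Z(F_1)$ with $s_W(p)\in\{1,2\}$. However, $\hat p\in Z(F)$ by \ref{projection}, so $s_W(p)=s_W(\hat p)\in g\cZ$, a contradiction.

\paragraph{Only trivial tight sets.} Otherwise, let $R$ be as in \ref{trivial}, and fix a vertex $z$ of $H$. Let $y$ be any vertex of $R$. As $y$ is half-integral, $2y-z\in Z(F)$, so
$$2s_W(y)=s_W(2y-z)\in g\cZ.$$
Since $y\geq0$, we have $2s_W(y)\geq-2>-g$. It follows that $s_W(y)\geq0$. Thus $s_W\geq0$ on all of $R$.

On the other hand, $H$ contains a point $x$ whose coordinates are all positive. Take $x'\in F\setminus H$. For small $\varepsilon>0$, the point $x+\varepsilon(x-x')$ lies in $R$, and $s_W$ is negative there. This contradiction completes the proof.\qed

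\section{Proof of the Parity Lemma}\label{sec:parity}

We use two classical results. The first is due to Edmonds and Johnson (\cite{EJ73}, see \cite{Schrijver03}, Chapter~29). The convex hull of the $T$-joins of a graph is described by $0\leq x\leq\1$ and
\begin{equation}\label{eq:tjoin}
x(\delta(X)\setminus A)-x(A)\geq1-|A|\qquad\forall X\subseteq V,\ A\subseteq\delta(X)\text{ with }|X\cap T|+|A|\text{ odd}.
\end{equation}

For the second, consider a connected graph in which every edge lies in a perfect matching, together with a tight cut decomposition. Each brick of the decomposition arises by shrinking the classes of a partition of the vertex set. Call this partition a \emph{Petersen partition} if the underlying simple graph of the brick is the Petersen graph.

\begin{theorem}[Lov\'asz \cite{Lovasz87}, see also \cite{AS25}]\label{lovasz}
In such a graph, let $y$ be an integral vector in the linear hull of the perfect matchings. Suppose $y(E(X,X'))$ is even for any two classes $X,X'$ of any Petersen partition. Then $y$ is an integer combination of perfect matchings.
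\end{theorem}

Lov\'asz's criterion only requires the sums of these numbers around $5$-cycles to be even, but the weaker form above is enough for us. We reduce Lemma~\ref{parity} to it by the usual gadgets that turn joins into matchings, keeping track of the lattices at each step.

\paragraph{Reducing degrees.} Suppose $v\notin S$ has degree at least $4$. Move two of its edges to a new vertex $v'\notin T$, and add an edge $f=vv'$. Let $P'$ be the polytope defined by $S$ and $T$ in the new graph. Each old $T$-join extends uniquely to a new one. So deleting the coordinate $f$ maps $P'$ onto $P$, and $L(P')$ onto $L(P)$.

We claim that it also maps $\bar L(P')$ onto $\bar L(P)$. Let $d\in\bar L(P)$. By scaling a rational point in the relative interior of $P$, we find an integer $k\geq1$ and an integral vector $u$ such that $u,u+d\in kP$. The polytope $P'$ is the face of the $T$-join polytope on which the degrees in $S$ equal one. By \eqref{eq:tjoin}, $kP'$ is therefore described by inequalities with $0,\pm1$ coefficients and integral right-hand sides. Hence the fibre of $kP'$ over an integral point of $kP$ is a nonempty interval with integral ends. So $u$ and $u+d$ lift to integral points of $kP'$, and the difference of these lifts is a vector of $\bar L(P')$ that projects to $d$.

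It thus suffices to prove the lemma for $P'$. Repeating this step, we may assume that every vertex outside $S$ has degree at most $3$.

\paragraph{Making every vertex odd.} Delete the isolated vertices, none of which lies in $T$. If $v\notin T$, subdivide an edge $e=uv$ by a new vertex $t$, add $t$ to $S$, and add both $t$ and $v$ to $T$. The equations $x_{ut}=x_e$ and $x_{tv}=1-x_e$ define an affine bijection between the old and new polytopes that preserves integrality in both directions. So we may assume that $T=V$.

A vertex of degree at most $2$ now has degree one in every $T$-join, and may be added to $S$. Thus every vertex outside $S$ has degree exactly $3$.

\paragraph{From joins to matchings.} Replace each vertex $v\notin S$, with edges $e_1,e_2,e_3$, by a triangle $v_1v_2v_3$, attaching $e_i$ to $v_i$. The vertices of $P$ correspond bijectively to the perfect matchings of the resulting graph $G^\star$. The correspondence extends to an affine bijection from $P$ to the perfect matching polytope $P^\star$ of $G^\star$, given by
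$$x_{v_1v_2}=\tfrac12\,(1-x_{e_1}-x_{e_2}+x_{e_3})$$
and the two symmetric equations.

Let $d\in\bar L(P)$, and let $d^\star$ be the corresponding vector parallel to $P^\star$. It is integral on the old edges. On each new triangle, its entries are either all integers or all halves of odd integers. So the edges on which $d^\star$ is fractional form vertex-disjoint triangles.

Delete from $G^\star$ the edges that lie in no perfect matching. As $d^\star$ vanishes on these edges, the fractional triangles survive. Consider a component of the remaining graph, and a Petersen partition of it. The Petersen graph has no triangle, so each fractional triangle meets at most two classes. It therefore has $0$ or $2$ edges between any two classes $X,X'$, and so $d^\star(E(X,X'))$ is an integer.

By Theorem~\ref{lovasz}, the restriction of $2d^\star$ to each component is an integer combination of perfect matchings. The coefficients sum to zero, because $d^\star$ sums to zero at every vertex. Since $P^\star$ is the product of the perfect matching polytopes of the components, $2d^\star\in L(P^\star)$. Hence $2d\in L(P)$.\qed

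\section{Proof of the Main Theorem}\label{sec:main}

We first combine the three ingredients to prove the Lattice Theorem.

\begin{proof}[Proof of Theorem~\ref{lattice}]
Choose a counterexample with $|V|$ minimum and, subject to this, with $\dim(F)$ minimum. Then $\dim(F)\geq1$. After deleting the edges that vanish on $F$, we may assume that $F$ has full support. By \ref{projection} and \ref{lattices}, every tight set for $F$ is trivial. Let $S$ be as in \ref{trivial}.

\paragraph{One congruence for all facets.} The lattice $L(F)$ has full rank in $\bar L(F)$ and does not contain $2\bar L(F)$. By lattice duality, there is a rational affine function $\varphi$ on $\aff(F)$ that is integral at the vertices of $F$, while $2\varphi$ is not integral on all of $Z(F)$.

Let $H$ be a facet of $F$. By minimality, $2\bar L(H)\subseteq L(H)$, so $2\varphi$ is integral on $Z(H)$. Choose $u\in\bar L(F)$ along which $h_H$ increases by $1$, and let $\gamma$ be the increase of $2\varphi$ along $u$. For $z\in Z(F)$ we have $z-h_H(z)u\in Z(H)$, and so
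$$2\varphi(z)\equiv\gamma\,h_H(z)\pmod 1.$$
Thus the values of $2\varphi$ on $Z(F)$, taken modulo $1$, form the cyclic group generated by $\gamma$. The order $q$ of this group is at least $2$ and does not depend on $H$. We conclude that, for every facet $H$ and every $z\in Z(F)$,
\begin{equation}\label{eq:congruence}
2\varphi(z)\in\cZ\quad\Longleftrightarrow\quad h_H(z)\equiv0\pmod q.
\end{equation}
In particular, $q$ divides the height of every vertex above every facet.

\paragraph{The facets.} Suppose a coordinate $x_e$ vanishes on a facet $H$. Then $x_e$ is a positive integer multiple of $h_H$, so a vertex of $F$ with $x_e=1$ has height $1$. This is impossible. Hence every facet has full support. As the two ends of a segment cannot both be $\1$, it follows that $\dim(F)\geq2$.

It also follows that each facet $H$ is exposed by some $U_H\in\zF$. Write $s_{U_H}=g_Hh_H$, where $g_H$ is a positive integer. There are two cases.

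\paragraph{The ridges.} Suppose first that $g_Hq\geq3$ for every facet $H$. Let $K=H\cap H'$ be a ridge. Then $H$ is an integral face, and $K$ is the facet of $H$ exposed by $U_{H'}$. Since $2\varphi$ is integral on $Z(H)$, applying \eqref{eq:congruence} to $H'$ shows that $s_{U_{H'}}$ takes values in $g_{H'}q\,\cZ$ on $Z(H)$. In particular, it takes neither of the values $1$ and $2$ there. By the Divisibility Theorem, $K$ does not have full support.

This holds for every ridge, so the Simplex Lemma gives $2\bar L(F)\subseteq L(F)$, a contradiction.

\paragraph{The parity case.} Otherwise, $q=2$ and $g_H=1$ for some facet $H$. Put $U:=U_H$. We claim that the vertices of $F$ are exactly the vectors
\begin{equation}\label{eq:parity}
z\in\cZ^E_{\geq0}\quad\text{such that}\quad z(\delta(v))=1\ \ \forall v\in S,\quad\text{and}\quad z(\delta(U))\text{ is odd}.
\end{equation}
Every vertex satisfies \eqref{eq:parity}, since its height $z(\delta(U))-1$ above $H$ is even. Conversely, let $z$ satisfy \eqref{eq:parity}. Then $z\in Z(F)$ and $h_H(z)$ is even. By \eqref{eq:congruence}, $h_{H'}(z)$ is even for every facet $H'$. Moreover,
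$$g_{H'}h_{H'}(z)=z(\delta(U_{H'}))-1\geq-1.$$
So $h_{H'}(z)\geq0$ for every facet $H'$, and $z\in F$. This proves the claim.

Recall that every edge has an end in $S$. Identify the vertices of $U\setminus S$ to one vertex $a$, and those of $\bar U\setminus S$ to one vertex $b$, an empty set giving an isolated vertex. No loops arise. Under the degree equations, $z(\delta(U))\equiv|U\cap S|+z(\delta(a))\pmod2$. So the last condition of \eqref{eq:parity} prescribes the parity of the degree at $a$, and this in turn determines the parity at $b$.

Hence, for a suitable $T\supseteq S$, the vertices of $F$ are the $T$-joins of the new graph that have degree one on $S$. The Parity Lemma gives $2\bar L(F)\subseteq L(F)$, a final contradiction.
\end{proof}

It remains to pass from integer combinations to packings.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\tau\geq1$. If an edge of positive weight lies in no minimum weight $\zF$-cut, we lower its weight by one. This preserves $\tau$, and a packing for the new weights is also a packing for the old ones. So we may assume that no such edge exists.

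Let $F$ be the smallest face of $Q(G,\zF)$ containing $w/\tau$. Every edge either vanishes on $F$ or lies in the cut of a tight set, so $F$ is bounded. Thus $F$ is an integral face. Its vertices $z^0,\ldots,z^m$ are incidence vectors of $\zF$-joins.

Since $w-\tau z^0\in\bar L(F)$, the Lattice Theorem gives integers $a_i$ with
$$2w=\sum_ia_iz^i,\qquad\sum_ia_i=2\tau.$$
Since $w/\tau$ is a rational point in the relative interior of $F$, there are an even integer $k_0\geq2$ and positive integers $b_i$ with
$$k_0w=\sum_ib_iz^i,\qquad\sum_ib_i=k_0\tau.$$
Write an even integer $k$ as $Nk_0+2j$ with $0\leq j<k_0/2$. If $k$ is large enough, every $Nb_i+ja_i$ is non-negative. Taking $z^i$ with multiplicity $Nb_i+ja_i$ gives the required $k\tau$ joins.
\end{proof}

\begin{custom}\label{example}
{\bf Uncrossing cannot be dropped from the Lattice Theorem.} Take non-negative variables $\alpha,\beta$ and $x_{ij}$ for $i,j\in\{1,2,3\}$, with the covering constraints
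$$\alpha+\beta\geq1,\qquad\sum_ix_{i\sigma(i)}\geq1,\qquad\alpha+\sum_jx_{ij}\geq1,\qquad\beta+\sum_ix_{ij}\geq1$$
for all permutations $\sigma$, rows $i$ and columns $j$. Let $F$ be the face on which the constraints of the first two kinds hold with equality. The solutions of these equations can be written uniquely as
$$x_{ij}=\lambda_i+\mu_j,\qquad\alpha=\sum_i\lambda_i,\qquad\beta=\sum_j\mu_j,\qquad\text{where }\sum_i\lambda_i+\sum_j\mu_j=1.$$
The last two kinds of constraints become $3\lambda_i\geq0$ and $3\mu_j\geq0$, and these imply non-negativity. So $F$ is a simplex with six $0,1$ vertices.

The direction given by $\lambda_i=\frac13$ and $\mu_j=-\frac13$ for all $i,j$ is integral, and has order $3$ modulo $L(F)$. A proof of Seymour's conjectures for all ideal clutters must therefore use more than the integrality of the one face that carries the optimal packings.
\end{custom}

\section{Proof of the Cut Packing Theorem}\label{sec:cuts}

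This section is independent of the previous ones. It combines uncrossing with a parity argument on a laminar family, in the manner of the classical proofs of dual integrality for matchings (see \cite{Schrijver03}, Chapter~25).

Call a nonempty family $\zK$ of vertex sets \emph{even} if every edge lies in exactly $0$ or $2$ of the cuts $\delta(U)$, $U\in\zK$.

\begin{LE}\label{even}
Let $\zJ$ be a nonempty family of edge sets whose union is $E$. Let $\zL$ be a nonempty laminar family of vertex sets whose cuts are linearly independent, such that $|J\cap\delta(U)|=1$ for all $J\in\zJ$ and $U\in\zL$. Suppose $y\in\cR^{\zL}$ has no integral entry, and $\sum_{U\in\zL}y_U\1_{\delta(U)}$ is integral. Then $\zL$ has an even subfamily $\zK$ with a member $W$ such that $y_W\equiv\frac12\pmod1$.
\end{LE}

\begin{proof}
Shrink each minimal member of $\zL$ to a vertex. This changes none of the cuts. Let $S$ be the set of these vertices. Put $y_v:=y_{\{v\}}$ for $v\in S$, and $y_v:=0$ for the other vertices. Let $U$ be a minimal non-singleton member of $\zL$, or let $U:=V$ if there is none. In either case $U$ meets $S$.

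Let $K$ be the vertex set of a component of $G[U]$ that meets $S$. For every edge $uv$ of $G[U]$, the number $y_u+y_v$ is an integer. Since $y_v$ is fractional precisely when $v\in S$, we have $K\subseteq S$.

For $J\in\zJ$, the number $|J\cap\delta(K)|$ has the parity of $|K|$. It is at most $1$, because $\delta(K)\subseteq\delta(U)$. As the members of $\zJ$ cover $E$, there are two possibilities:
\begin{itemize}
\item $|K|$ is even and $\delta(K)=\emptyset$, or
\item $|K|$ is odd, $U\in\zL$, and $\delta(K)=\delta(U)$.
\end{itemize}
Let $\zK$ consist of the singletons of $K$, together with $U$ in the second case. Then $\zK$ is even.

Suppose $G[K]$ is bipartite, with classes $A,B$ where $|A|\geq|B|$. In the second case, counting degrees shows that the edge of any $J\in\zJ$ in $\delta(K)$ has an end in $A$. So in both cases every edge of $\delta(K)$ has an end in $A$, and
$$\sum_{v\in A}\1_{\delta(v)}-\sum_{v\in B}\1_{\delta(v)}=\1_{\delta(K)}.$$
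This contradicts linear independence. Hence $G[K]$ contains an odd cycle. Going around this cycle gives $2y_v\in\cZ$, and so $y_v\equiv\frac12\pmod1$, for each of its vertices $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cuts}]
By idealness and linear programming duality, the value of an optimal $c$-packing of cuts is the minimum cost of an $\zF$-join. If an edge of positive cost lies in no minimum cost $\zF$-join, we lower its cost by one, which preserves the minimum. An edge of cost zero can be added to any join. So we may assume that the family $\zJ$ of minimum cost $\zF$-joins has union $E$.

\paragraph{A laminar packing.} Choose an optimal packing $y$ that minimizes $\sum_Uy_U|U||\bar U|$. No two sets in its support cross. Otherwise we could move a small weight from them to the two sets $I,J$ of \eqref{eq:uncross}, which would keep the packing optimal and decrease this sum. Representing each cut by the shore that avoids a fixed vertex, we may assume that the support $\zL$ of $y$ is laminar.

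By complementary slackness, $c=\sum_{U\in\zL}y_U\1_{\delta(U)}$, and $|J\cap\delta(U)|=1$ for all $J\in\zJ$ and $U\in\zL$. Every expression of $c$ as a non-negative combination of these cuts has value $c(J)$ for $J\in\zJ$, and is therefore optimal. By Carath\'eodory's theorem, we may thus assume that the cuts of $\zL$ are linearly independent.

\paragraph{Part (1).} We show that any $y'\in\cR^{\zL}$ for which $\sum_Uy'_U\1_{\delta(U)}$ is integral is itself half-integral. We use induction on the number of fractional entries of $y'$. If there are any, apply Lemma~\ref{even} to the corresponding members of $\zL$, and subtract $\frac12$ from $y'$ on the resulting even family. The sum stays integral and the number of fractional entries drops, which completes the induction. In particular, $y$ is half-integral.

\paragraph{Part (2).} Applying Lemma~\ref{even} repeatedly to the fractional part of $y$, we partition the sets on which $y$ is fractional into even families $\zK_1,\ldots,\zK_t$. Then
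$$c=\sum_{U\in\zL}\lfloor y_U\rfloor\1_{\delta(U)}+\sum_{j=1}^tc^j,\qquad\text{where }c^j:=\frac12\sum_{U\in\zK_j}\1_{\delta(U)}\in\{0,1\}^E.$$
There is a $c^j$-packing of value $|\zK_j|/2$, so by hypothesis there is an integral one of at least this value. Adding these $t$ packings to $\lfloor y\rfloor$ gives an integral $c$-packing of value at least $\sum_Uy_U$, as required.
\end{proof}

\end{document}
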